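\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}
\newcommand{\E}{{\mathscr E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}

\begin{document}
\title{Sharp bounds for almost Engel compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Engel sink of an element $g$ of a group $G$ is a set that contains, for each $x\in G$, all but finitely many terms of the sequence $[x,g],\,[[x,g],g],\dots$. We prove that a compact (Hausdorff) group $G$ in which every element has an Engel sink of cardinality less than $2^{\aleph_0}$ is locally nilpotent modulo a finite normal subgroup $N$. This answers a question of Khukhro and Shumyatsky.

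When the sinks have at most $m$ elements, we show that one can take $|N|\leq m^{\frac14\log_2m+\frac18\log_3m+C}$ with an absolute constant $C$. For every $m$ this bound is best possible apart from the value of $C$.
\end{abstract}
\maketitle

\section{Introduction}

Write $[x,{}_ng]$ for the left-normed commutator $[\dots[[x,g],g],\dots,g]$ with $n$ entries $g$. An Engel group is one in which each pair $x,g$ satisfies $[x,{}_ng]=1$ for some $n$. For profinite groups this property is equivalent to local nilpotency by a theorem of Wilson and Zelmanov \cite{wz}, and the same is true of compact groups by a theorem of Medvedev \cite{med}. (All compact groups here are Hausdorff.) The failure of the Engel condition is measured by the following sets.

\begin{definition}
A subset $X$ of a group $G$ is an \emph{Engel sink} of $g\in G$ if for each $x\in G$ we have $[x,{}_ng]\in X$ for all sufficiently large $n$.
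\end{definition}

Khukhro and Shumyatsky \cite{ks1} called a group \emph{almost Engel} if all its elements have finite Engel sinks. They proved that an almost Engel compact group is locally nilpotent modulo a finite normal subgroup, and that a common bound for the sizes of the sinks gives some bound for the order of this subgroup. We obtain the sharp form of both statements.

\begin{theorem}\label{t-main}
Let $G$ be a compact group in which every element has an Engel sink of cardinality less than $2^{\aleph_0}$.

{\rm (a)} There is a finite normal subgroup $N$ with $G/N$ locally nilpotent. In particular, for some positive integer $m$ every element has an Engel sink of cardinality at most $m$.

{\rm (b)} For any such $m$ one can choose $N$ so that
$$
|N|\leq m^{\frac14\log_2m+\frac18\log_3m+C},
$$
where $C$ is an absolute constant.
\end{theorem}

Sinks of cardinality $2^{\aleph_0}$ cannot be allowed, as $SO(3)$ shows. The bound in (b) is attained up to a factor polynomial in $m$. Here and below $\gamma_\infty(G)=\bigcap_i\gamma_i(G)$.

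\begin{theorem}\label{t-ex}
There is a constant $C$ such that for every positive integer $m$ some finite soluble group $G$, all of whose elements have Engel sinks of cardinality at most $m$, satisfies
$$
|\gamma_\infty(G)|\geq m^{\frac14\log_2m+\frac18\log_3m-C}.
$$
\end{theorem}

The two logarithms come from a $2$-group and a $3$-group on which $S_3$ acts simultaneously. Most of the paper is spent on showing that no other configuration in a finite group does better. This part depends on the classification of finite simple groups, and we do not compute $C$.

The closest earlier result is the extension of the theorem of \cite{ks1} to countable sinks, obtained by the same authors in \cite{ks2}. In \cite[\S\,1]{ks3} they asked whether, without the Continuum Hypothesis, sinks of cardinality less than $2^{\aleph_0}$ suffice. They settled there the special case of profinite groups in which a fixed word $[x,{}_ny]$ has fewer than $2^{\aleph_0}$ values. Part (a) answers their question; it follows quickly from \cite{ks2} and a case of Silver's dichotomy \cite{sil}. As for part (b), no explicit bound is given in \cite{ks1}, and we know of none elsewhere. For finite groups with $G=[G,g]$, the order of $G$ was bounded in terms of the sink of the single element $g$ by Guralnick and Tracey \cite{gt} for involutions, and in \cite{ks4} in general. Averages of dimensions of fixed-point spaces, which we use repeatedly, were applied to the analogous problem for BFC-groups by Guralnick and Mar\'oti \cite{gm}.

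In \S\,\ref{s-count} we count the elements of a sink one chief factor at a time. In \S\,\ref{s-chief} the order of $\gamma_\infty(G)$ is estimated by a quadratic form in the multiplicities of chief factors, and this form is maximized in \S\,\ref{s-fin}. The examples are constructed in \S\,\ref{s-ex}, and compact groups are treated in \S\,\ref{s-comp}.

Modules are finite right modules, and $V^*$ is the dual of $V$. We write $g_{p'}$ for the $p'$-part of an element $g$, and $F(G)$ for the Fitting subgroup. Chief factors are counted with their multiplicities in a chief series. Constants implied by $O(\cdot)$ are absolute. A \emph{random set of primes} contains each prime independently with probability $1/2$.

\section{Counting in Engel sinks}\label{s-count}

In this section $G$ is finite. For a given $g\in G$ put $\theta(x)=[x,g]$. The smallest Engel sink $\E(g)$ is the set of periodic points of $\theta$ \cite[Lemma~2.1]{ks1}. It lies in $\gamma_\infty(G)$ and maps onto the corresponding set in any quotient. The number
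$$
m(G)=\max_{g\in G}|\E(g)|
$$
does not increase on passing to sections and is multiplicative on direct products.

Let $z\in\E(g)$, put $z_i=\theta^i(z)$, and choose $t\geq1$ with $z_t=z$. For an $\F_p\langle g,z\rangle$-module $V$ define
$$
T=(g-z_1)(g-z_2)\cdots(g-z_t),\qquad \rho_V(g,z)=\ln\Big|\bigcap_jVT^j\Big|.
$$
Thus $\rho_V(g,z)$ is the logarithm of the number of $T$-periodic vectors. It depends only on the operators induced on $V$ by $g$ and $z$, and it is additive on short exact sequences.

\begin{lemma}\label{l-fibre}
Let $N$ be a normal subgroup of $G$, let $z\in\E(g)$, and put $Z=\E(g)\cap zN$. Then
$$
\ln|Z|\geq\sum_V\min_{y\in Z}\rho_V(g,y),
$$
where $V$ runs over the abelian chief factors of $G$ below $N$. Equality holds if $N$ is nilpotent.
\end{lemma}

\begin{proof}
Let $V=A/B$ be a chief factor below $N$, and let $y\in Z$. At least one periodic point of $G/B$ lies over $yA$. If $V$ is abelian, then $\theta(y_{i-1}v)=y_iv^{g-y_i}$ in $G/B$ for $v\in V$, so there are exactly $\exp\rho_V(g,y)$ such points. Descending along a chief series we obtain the inequality. A nilpotent normal subgroup centralizes all chief factors, which gives the last statement.
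\end{proof}

Part (b) of the next lemma is a linear form of the observation in \cite[\S\,2]{ks1} that $C_G(g)$ acts on $\E(g)$.

\begin{lemma}\label{l-rho}
Let $z\in\E(g)$ and $H=\langle g,z\rangle$, and let $V$ be an $\F_pH$-module.

{\rm (a)} We have $\rho_V(g,1)=\ln|[V,g_{p'}]|$.

{\rm (b)} If $H$ does not act on $V$ as a $p$-group, then $\rho_V(g,z)>0$. Hence $\rho_V(g,z)\geq\ln|E|$ if in addition $H$ acts linearly over a field $E$.

{\rm (c)} Suppose that $p=2$ and $\rho_V(g,z)>0$. If $z=1$, or if $V\cong V^*$ and $g$ has odd order, then $\rho_V(g,z)\geq\ln4$.
\end{lemma}

\begin{proof}
(a) The stable image of $g-1$ is $[V,g_{p'}]$.

(b) Take a nontrivial composition factor $U$ of $V$. We have
\begin{equation}\label{e-conj}
g-z_i=\big(1-(g^{-1})^{z_{i-1}}\big)g.
\end{equation}
So if $C_U(g)=0$, then $T$ is invertible on $U$. For $u\in C_U(g)$ the relation $z_{i-1}z_i=g^{-1}z_{i-1}g$ gives $u(1-z_{i-1})(g-z_i)=u(1-z_i)$, so that $T$ fixes $u(1-z)$. Since $C_U(H)=0$, the map $1-z$ is injective on $C_U(g)$. Therefore $\rho_U(g,z)\geq\ln|C_U(g)|$, which settles the case $C_U(g)\ne0$.

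(c) For $z=1$ use (a). In the second case let $U$ be as above. If $U\not\cong U^*$, then both $U$ and $U^*$ contribute. If $U$ is not absolutely irreducible, apply (b). Otherwise $\dim U$ is even by Fong's lemma \cite[Theorem~2.30]{nav}. The eigenvalues of $g$ on $U$ other than $1$ occur in inverse pairs, so $\dim C_U(g)$ is also even. The proof of (b) now gives $\rho_U(g,z)\geq\ln4$.
\end{proof}

\begin{lemma}\label{l-two}
If $g$ acts nontrivially on irreducible $\F_pG$-modules $V$ and $V'$ (possibly equal), then $\rho_V(g,z)>0$ and $\rho_{V'}(g,z)>0$ for some $z\in\E(g)$.
\end{lemma}

\begin{proof}
Let $C,C'$ be the kernels; we may assume that $C\cap C'=1$. If $gC$ is not a $p$-element, every $z$ works for $V$ by Lemma~\ref{l-rho}(b). Otherwise $gC\notin F(G/C)$, because $O_p(G/C)=1$. Then $\E(g)\not\subseteq C$ by Baer's theorem that Engel elements of a finite group lie in its Fitting subgroup \cite[III.6.15]{hup}. Any $z\in\E(g)\setminus C$ works for $V$, as $\langle g,z\rangle$ is not nilpotent modulo $C$. The same applies to $V'$. So it remains to consider the case where there are nontrivial $z\in\E(g)\cap C'$ and $z'\in\E(g)\cap C$. Then $zz'$ is periodic and lies in neither kernel.
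\end{proof}

We also need the easy coprime case of the averaging theorem in \cite{gm}.

\begin{lemma}\label{l-av}
Let a $p'$-group $R$ act on an $\F_p$-space $V$, and let all prime divisors of $|R|$ be at least $t\geq2$. Then the mean of $\dim[V,h]$ over $h\in R$ is at least $(1-1/t)\dim[V,R]$.
\end{lemma}

\begin{proof}
The Brauer character of $[V,R]$ has mean $0$. The primitive $j$th roots of unity have mean at least $-1/(t-1)$ for every divisor $j>1$ of $|R|$. So the mean of this character over the generators of $\langle h\rangle$ is at least $\dim[V,R]-\frac{t}{t-1}\dim[V,h]$.
\end{proof}

\section{Chief factors of finite groups}\label{s-chief}

In this section and the next, $G$ is a finite non-nilpotent group,
$$
m=m(G)\geq2,\qquad \ell=\ln m,\qquad D=\gamma_\infty(G),\qquad K_p=O^p(G),
$$
and $\Lambda=\sum\ln|X|$, the sum being over the non-central chief factors $X$ of $G$. Note that $K_p/D$ is the Hall $p'$-subgroup of $G/D$. Our first aim is to bound $\Lambda$.

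\begin{lemma}\label{l-fit}
The product of the orders of the non-central chief factors of $G$ below $F(G)$ is at most $m^{32}$.
\end{lemma}

\begin{proof}
A non-abelian finite simple group is generated by an involution and a Sylow $2$-subgroup \cite{gur}, and also by an involution and an element of prime (necessarily odd) order \cite{king}. Hence a non-abelian chief factor is generated by two of its Sylow $r$-subgroups, both for $r=2$ and for some odd $r$. Fix a chief series $G=N_0>\dots>N_s=1$. If $X_i=N_{i-1}/N_i$ is non-abelian, choose $r_i$ at random from two such primes. Otherwise let $r_i$ be the prime dividing $|X_i|$. Independently, let $\pi$ be a random set of primes.

There is a $\pi$-subgroup $R$ such that the image of $R\cap N_{i-1}$ in $X_i$ contains a Sylow $r_i$-subgroup whenever $r_i\in\pi$. Indeed, put $N=N_{s-1}$, and by induction let $R_0/N$ be such a subgroup of $G/N$. Let $P$ be a Sylow $r_s$-subgroup of $N$ if $r_s\in\pi$, and $P=1$ otherwise. By the Frattini argument we can choose $Y\leq N_{R_0}(P)$ minimal subject to $YN=R_0$. Then $Y\cap N\leq\Phi(Y)$, so $Y$ is a $\pi$-group, and $R=YP$ will do.

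Let $V$ be a non-central chief factor below $F(G)$, of characteristic $p$, and let $i$ be least such that $N_i$ centralizes $V$. Then $C_V(X_i)=0$, and $X_i$ is not a $p$-group. With probability at least $1/8$ we have $r_i\in\pi$ and $p\notin\pi$. In that event $\dim C_V(R)\leq\frac12\dim V$, because $X_i$ is generated by two Sylow $r_i$-subgroups. Now choose $g\in R$ uniformly. By Lemmas~\ref{l-rho}(a) and~\ref{l-av} the expectation of $\rho_V(g,1)$ is at least $\frac1{32}\ln|V|$. On the other hand, $\sum_V\rho_V(g,1)\leq\ell$ for every $g$ by Lemma~\ref{l-fibre}.
\end{proof}

\begin{lemma}\label{l-simple}
If $X$ is a direct product of non-abelian finite simple groups, then $\ln|X|=O(\ln m(X))$.
\end{lemma}

\begin{proof}
We may assume that $X$ is simple and, since $m(X)\geq2$, ignore finitely many groups. Let $X=A_n$, and let $j$ be the largest even integer with $2j+1\leq n$. A product $g$ of $j$ disjoint transpositions inverts at least $j!$ cycles $x$ of length $2j+1$. These are periodic, as $\theta^i(x)=x^{(-2)^i}$.

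A group of Lie type of untwisted rank $r$ over $\F_q$ has order $q^{O(r^2)}$. It is either a Suzuki group or has a section $PSL_j(q)$ with $j\geq\max\{2,r/8\}$. In $Sz(q)$, and in $PSL_2(q)$ for $q\geq4$, some element acts fixed-point-freely on an abelian subgroup of order $q$, which therefore lies in its sink. This deals with bounded rank. For $j\geq4$ take $A\in SL_{\lfloor j/2\rfloor}(q)$ without eigenvalue $1$. Then $\operatorname{diag}(A,I)$ acts fixed-point-freely on the abelian group of block unitriangular matrices, whence $m(PSL_j(q))\geq q^{\lfloor j^2/4\rfloor}$.
\end{proof}

Let $R_*$ be the largest normal subgroup of $G$ with no composition factor $A_n$, $n\geq8$. The socle of $G/R_*$ is a direct product of alternating groups of degree at least $8$; let $k$ be their number.

\begin{proposition}\label{p-lin}
We have $k=O(\ell)$ and $\Lambda=O(\ell+\ln k!)$.
\end{proposition}

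\begin{proof}
Let $R$ be the soluble radical. The group $R/F(G)$ acts faithfully and completely reducibly on the direct sum $W$ of the factors in Lemma~\ref{l-fit}. So $|R/F(G)|\leq|W|^{9/4}$ by the P\'alfy--Wolf theorem \cite[Theorem~3.5]{mw}.

Let $Y$ be either $R_*/R$ or $G/R_*$, and let its socle be a product of $j$ simple groups. By Lemma~\ref{l-simple} we have $j=O(\ell)$, and the kernel of the action of $Y$ on these $j$ factors has order $m^{O(1)}$, since $|\operatorname{Aut}X|\leq|X|^2$ for simple $X$. For $Y=G/R_*$ the induced permutation group has order at most $k!$. A permutation group of degree $j\geq1$ with no alternating composition factor of degree greater than $7$ has order at most $(7!)^{(j-1)/6}$ \cite[Corollary~1.5]{mar}; this applies to $Y=R_*/R$. Hence $|G/F(G)|\leq m^{O(1)}k!$, and Lemma~\ref{l-fit} completes the proof.
\end{proof}

We turn to the central factors. From now on $S$ denotes a nontrivial irreducible $\F_pK_p$-module, for some prime $p$, taken up to isomorphism. Let $C_S\leq K_p$ be its kernel, $E_S$ its field of endomorphisms, and $n_S$ the number of chief factors of $K_p$ isomorphic to $S$.

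As $G/K_p$ is a $p$-group, Green's theorem \cite[Theorem~8.11]{nav} shows that $S$ lies under a unique irreducible $\F_pG$-module $V_S$, and that the restriction of $V_S$ to $K_p$ is the sum of the distinct $G$-conjugates of $S$. (The statement descends to $\F_p$ because irreducible modules over a finite field are multiplicity-free over its algebraic closure.) Thus $n_S=n_{V_S}$, where $n_V$ is the number of chief factors of $G$ isomorphic to $V$. In particular, $\sum_Sn_S\ln|S|\leq\Lambda$. Put
$$
\Omega=\frac12\sum_Sn_Sn_{S^*}\ln|E_S|.
$$

\begin{proposition}\label{p-quad}
We have $\ln|D|\leq\Omega+3\Lambda$.
\end{proposition}

\begin{proof}
For a quotient $K$ of $K_p$ let $\mu(K)$ be the $p$-part of $|K|\,|H_2(K)|$, where homology is integral. Let $N$ be a minimal normal subgroup of $K$. We estimate the ratio $\mu(K)/\mu(K/N)$.

If $N$ is central of order $p$, the ratio is $1$. This follows from Ganea's exact sequence \cite{gan}
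$$
N\otimes K/K'\to H_2(K)\to H_2(K/N)\to N\to K/K',
$$
since $K/K'$ is a $p'$-group. In the other cases we use the inequality
$$
|H_2(K)|\leq|H_2(K/N)|\cdot|H_1(K/N,H_1(N))|\cdot|H_0(K/N,H_2(N))|
$$
given by the Lyndon--Hochschild--Serre spectral sequence. If $N$ is a $p'$-group, the ratio is at most $1$. If $N$ is non-abelian, it is at most the $p$-part of $|N|\,|H_2(N)|$.

Let $N$ be a non-central $p$-group. As $H_2(N)$ is a quotient of $N\otimes N$, the last factor is at most $|\operatorname{Hom}_K(N,N^*)|\leq|N|$. With $C=C_K(N)$, the middle factor is
$$
|H^1(K/N,N^*)|\leq|H^1(K/C,N^*)|\cdot|\operatorname{Hom}_K(C/N,N^*)|\leq|N|\,|E_N|^j,
$$
where $j$ counts the chief factors of $K/N$ isomorphic to $N^*$. Here we used the theorem of Aschbacher and Guralnick \cite{ag} that $|H^1(Y,V)|<|V|$ for a faithful irreducible module $V$ of a finite group $Y$. So the ratio is at most $|N|^3|E_N|^j$.

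Multiply these estimates along a chief series of $K_p$, and then over all $p$. Each unordered pair of mutually dual chief factors is counted once, so the terms $|E_N|^j$ contribute at most $\exp\Omega$. The other terms contribute at most $\exp3\Lambda$, because $|H_2(X)|\leq|X|$ for non-abelian simple $X$. Finally, $|D|\leq\prod_p\mu(K_p)$.
\end{proof}

\section{Finite almost Engel groups}\label{s-fin}

We keep the notation of \S\,\ref{s-chief} and set
$$
\alpha=\frac1{2\ln3}=0.45511\dots,\qquad \beta=\frac1{2\ln4}=0.36067\dots,
$$
$$
\lambda=\alpha+\beta,\qquad \kappa=\beta+\frac\alpha4=0.47445\dots
$$
Then $\exp(\kappa\ell^2)=m^{\frac14\log_2m+\frac18\log_3m}$, so the finite case of Theorem~\ref{t-main}(b) reads as follows.

\begin{theorem}\label{t-fin}
We have $\ln|D|\leq\kappa\ell^2+O(\ell)$.
\end{theorem}

We begin with two elementary lemmas.

\begin{lemma}\label{l-num}
Let $w_1\geq w_2\geq\dots\geq0$ and $w_1+w_2\leq b$. If $\sum w_i\leq2b$, then $\sum w_i^2\leq b^2$. If $b=1$ and $\sum w_i\leq3/2$, then $\sum w_i^2\leq\max\{3/4,\,(1+w_1)/2\}$.
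\end{lemma}

\begin{proof}
Assume that $b=1$ and $\sum w_i\leq W$. If $w_1\leq1/2$, then $\sum w_i^2\leq W/2$. Otherwise
$$
\sum w_i^2\leq w_1^2+(1-w_1)(W-w_1)=1-(1-w_1)(2w_1+1-W).
$$
Now put $W=2$ or $W=3/2$.
\end{proof}

\begin{lemma}\label{l-odd}
Let $S$ have characteristic $2$, and let $V=V_S$ be the sum of $s$ conjugates of $S$. If $|V|>4$, then $\dim[V,h]\geq3$ for some $h\in G$ of odd order. If $s\geq4$ and $|V|>2^8$, then $\dim[V,h]\geq12$ for some such $h$.
\end{lemma}

\begin{proof}
If $|S|>4$, then $\dim[S,R]\geq3$ for a Sylow $t$-subgroup $R$ of $G$ with $t$ odd. Indeed, otherwise $K_2/C_S$ has order $2^i\cdot3$. Having no nontrivial normal $2$-subgroup, it embeds in $S_3$, and having no quotient of order $2$, it has order $3$; then $|S|=4$. If $|S|=4$, take $t=3$, so that $[S,R]=S$.

In either case $\dim[V,R]=s\dim[S,R]$ by Sylow's theorem in $K_2$. If this is at least $3$, then the mean of $\dim[V,h]$ on $R$ is at least $2$ by Lemma~\ref{l-av}. The identity contributes $0$, so the first assertion follows.

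For the second, note that the dimensions of $[S,R]$ and $[V,h]$, $h\in R$, are multiples of the order of $2$ modulo $t$. For $t=3$ the numbers $\dim[V,h]$ are therefore even with mean at least $16\cdot\frac23>10$. For $t=7$ they are multiples of $3$ with mean at least $12\cdot\frac67>9$. For other $t$ the mean is at least $16\cdot\frac45>12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-fin}]
Suppose that $G$ runs through a sequence of groups for which $(\ln|D|-\kappa\ell^2)/\ell\to\infty$. All limits refer to this sequence, and we discard finitely many terms when convenient. Since $\Omega\leq\Lambda^2$, Propositions~\ref{p-lin} and~\ref{p-quad} give
$$
\ell\to\infty,\qquad \Lambda=O(\ell\ln\ell),\qquad \Omega\geq(\kappa-o(1))\ell^2.
$$
We first show that $G$ must resemble the groups of \S\,\ref{s-ex} (Lemma~\ref{l-stab}), and then estimate $|D|$ more precisely for such $G$.

We group $S$ and $S^*$ into one \emph{class}, represented by a module $S$ with $n_S\geq n_{S^*}$. Let $e_S=|E_S|$ if $S\cong S^*$ and $|E_S|>2$, and $e_S=|E_S|^2$ otherwise. Define
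$$
\nu_S=\tfrac12(n_S+n_{S^*}),\qquad w_S=\nu_S\ln e_S,
$$
and call $w_S$ the \emph{weight} of the class. The class contributes to $\Omega$ at most
\begin{equation}\label{e-contr}
\frac12\nu_Sw_S=\frac{w_S^2}{2\ln e_S}.
\end{equation}
Here $e_S$ is a power of the characteristic, and $e_S\ne2$.

Call the class, and also the modules $V_S$ and $V_{S^*}$, \emph{heavy} if $\nu_S\geq\ell^{3/4}$. The other classes contribute at most $\ell^{3/4}\Lambda=o(\ell^2)$. The sum of $\ln|V|$ over the distinct heavy $V$ is at most $\ell^{-3/4}\Lambda=o(\sqrt\ell)$. Hence the common kernel $N_0$ of these modules satisfies $\ln|G:N_0|=o(\ell)$.

\emph{Up to the end of the proof of Lemma~\ref{l-stab} we consider only heavy classes and modules, and we divide all the numbers $n_V,n_S,\nu_S,w_S$ by $\ell+\ln|G:N_0|$.} The sum $\omega$ of the terms \eqref{e-contr} now satisfies $\omega\geq\kappa-o(1)$. Lemma~\ref{l-fibre} applied to $N_0$ gives
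\begin{equation}\label{e-key}
\sum_Vn_V\rho_V(g,z)\leq1\qquad\text{for all }g\in G,\ z\in\E(g),
\end{equation}
since the factors above $N_0$ have been allowed for in the normalization.

Let $S$ have characteristic $r$ and suppose that $g_{r'}\notin C_S$. Restricting to $K_r$ and using Lemma~\ref{l-rho}, we see that the class of $S$ contributes at least $w_S$ to \eqref{e-key} provided that
\begin{equation}\label{e-when}
z=1,\quad\text{or}\quad g\in K_r\text{ and at least one of }r,\ |g|\text{ is odd}.
\end{equation}

We distribute the classes into families. A class $S$ of characteristic $r$ is placed
\begin{itemize}
\item in $\cA_p$, if $C_SD\ne K_r$ and $p$ is the least prime dividing $|K_r:C_SD|$ (so $p\ne r$);
\item in $\cC$, if $C_SD=K_r$ and $C_S\leq M$ for some $M\lhd G$ with $G/M$ non-abelian simple;
\item in $\cB_r$ otherwise.
\end{itemize}
Each family is invariant under $G$. We attach a number to each.

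For $S\in\cA_p$ the group $C_SD/D$ meets the Sylow $p$-subgroup $P$ of $G/D$ in a proper subgroup. Let $a_p$ be the maximum, over $y\in P$, of the total weight of those $S\in\cA_p$ for which $y\notin C_SD/D$.

Attach to each $S\in\cC$ one subgroup $M$ as above. For each $M$ choose a prime divisor $r_M$ of $|G/M|$ for which the attached classes of characteristic $r_M$ have the least total weight (possibly $0$). Let $c_0$ be the total weight of the classes in $\cC$ whose characteristic differs from their $r_M$.

Let $\cM_p$ be the set of maximal normal subgroups of $K_p$ containing $C_S$ for some $S\in\cB_p$. For $M\in\cM_p$ we have $MD=K_p$, and $K_p/M$ is simple of order different from $p$. Say that $g\in K_p$ \emph{detects} $S\in\cB_p$ if $gM$ is not a $p$-element for some $M\in\cM_p$ containing $C_S$; then $g_{p'}\notin C_S$. Let $b_p$ be the largest number such that every coset of $D$ in $K_p$ contains an element detecting classes of total weight at least $b_p$. Finally, put $c_p=\max\{a_p,b_p\}$.

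\begin{lemma}\label{l-fam}
The sums of $w_S^2$ over $\cA_p$, $\cB_p$, $\cC$ are at most $a_p^2$, $b_p^2$, $c_0^2$, respectively. The total weight of $\cB_p$ is at most $2b_p$. The total weight of $\cB_2$ is at most $\frac32b_2$, and any two classes in $\cB_2$ have total weight at most $b_2$.
\end{lemma}

\begin{proof}
A random element of $P$ avoids a given proper subgroup with probability at least $1/2$, and two proper subgroups cannot cover $P$. So Lemma~\ref{l-num} applies to $\cA_p$ with $b=a_p$.

For $\cC$, let $t_r$ be the total weight in characteristic $r$ attached to $M$. Since $|G/M|$ has two prime divisors $r,r'$ besides $r_M$, and $t_{r_M}^2\leq2t_rt_{r'}$, we have $\sum t_r^2\leq(\sum_{r\ne r_M}t_r)^2$. Now sum over $M$.

Let $J_p$ be the intersection of $D$ with all members of $\cM_p$. Then $D/J_p$ is the direct product of an abelian group and of the non-abelian groups $K_p/M$. In a given coset of $D$ in $K_p$ choose an element that is not a $p$-element in any non-abelian $K_p/M$, and multiply it by a random element of the abelian factor. Each class is then detected with probability at least $1/2$, and at least $2/3$ if $p=2$. This bounds the total weights.

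Let $S,S'\in\cB_p$ be different classes, with $C_S\leq M$ and $C_{S'}\leq M'$ for $M,M'\in\cM_p$. Two cosets of proper subgroups cover a group only if the subgroups coincide and have index $2$. So $S$ and $S'$ can be detected together in the given coset, unless $D\cap M=D\cap M'$ has index $2$ in $D$. This exception does not occur for $p=2$. When it does occur, $(D\cap M)^x\ne D\cap M$ for some $x\in G$, because $[D,G]=D$. Using $M^x$ we can detect $S^x$ together with either one of $S,S'$, and $S^x$ differs from at least one of them. If $S$ has the largest weight, we obtain $w_S+w_{S'}\leq b_p$ in all cases. Thus Lemma~\ref{l-num} applies to $\cB_p$.
\end{proof}

\begin{lemma}\label{l-sum}
We have $c_0+\sum_pc_p\leq1$.
\end{lemma}

\begin{proof}
Let $J_0$ be the intersection of $D$ with the kernels of all non-abelian simple quotients of $G$. We claim that $D$ maps onto $D/J_0\times\prod_pD/J_p$. All these groups are direct products of simple groups, so the non-abelian and abelian parts can be treated separately.

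Suppose that a non-abelian simple quotient $D/(D\cap M)$, where $M\in\cM_p$, is also a quotient of $D/J_r$ for another index $r$. Then $G$ normalizes it and induces only inner automorphisms on it (for $r\ne0$ use $G=K_pK_r$). Its centralizer in $G$ contains $M$ and has non-abelian simple quotient. This would place a class of $\cB_p$ in $\cC$.

For a prime $q$, the subspace $X_p=\operatorname{Hom}(D/J_p,\F_q)$ of $\operatorname{Hom}(D,\F_q)$ is centralized by $K_p$. An element of $X_p\cap\sum_{r\ne p}X_r$ is fixed by $K_p$ and by all $p$-elements, hence by $G$. It is zero because $[D,G]=D$. This proves the claim.

Choose $g_0$ such that the $p$-part of $g_0D$ attains $a_p$ if $a_p\geq b_p$, and is trivial otherwise. In the latter case $g_0\in K_p$. By the claim, some $g\in g_0D$ detects weight at least $b_p$ in $\cB_p$ for all $p$ with $a_p<b_p$, and has order $r_M$ modulo each $M$ used for $\cC$. Apply \eqref{e-key} with $z=1$.
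\end{proof}

Put $\alpha_3=\beta$ and $\alpha_p=\alpha$ for $p\ne3$; put $\beta_2=\beta$ and $\beta_p=1/(2\ln p)$ for odd $p$. Then $\alpha_p+\beta_p\leq\lambda$. By \eqref{e-contr} and Lemma~\ref{l-fam}, the families $\cA_p$ and $\cC$ contribute to $\omega$ at most $\alpha_pa_p^2$ and $\alpha c_0^2$. Write the contribution of $\cB_p$ as $\beta_p\Psi_p$; then $\Psi_p\leq b_p^2\leq c_p^2$.

So far only $z=1$ has been used. The other periodic points show that $\cA_p$ and $\cB_p$ cannot both be large.

\begin{lemma}\label{l-inter}
Fix $p$ and write $a=a_p$, $c=c_p$, $\Psi=\Psi_p$. Then either

{\rm (i)} $\Psi\leq2c(1-a)$, or

{\rm (ii)} $p=2$, and $a\leq1-x$ and $\Psi\leq3cx$ for some $x\in[0,1/12]$.

\noindent If $p$ is odd, then also $\Psi\leq1-a^2$.
\end{lemma}

\begin{proof}
We may assume that $\cB_p\ne\varnothing$. Put $x_S=\nu_S\ln p$ for $S\in\cB_p$. Then $\Psi=\sum x_Sw_S$ for odd $p$, and $\Psi=2\sum x_Sw_S$ for $p=2$. Fix $S$ for which $x=x_S$ is largest, and let $V=V_S$, so that $n_V\ln p\geq x$. Let $W$ be the total weight of $\cB_p$.

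Take a $p$-element $g_0$ whose image in $G/D$ attains $a$. The coset $g_0D$ lies in $K_r$ for all $r\ne p$. By \eqref{e-when}, for $g\in g_0D$ the family $\cA_p$ contributes at least $a$ to \eqref{e-key} if $z=1$, or $g=g_0$, or $p=2$. This contribution involves no modules of characteristic $p$.

\emph{Let $p$ be odd.} If $g_0$ acts nontrivially on $V$, then $\rho_V(g_0,z)>0$ for some $z$ by Lemma~\ref{l-two}. Otherwise $\rho_V(g_0h,1)>0$ for any $h\in D$ detecting $S$. Either way $a+x\leq1$, and $\Psi\leq xW\leq2c(1-a)$.

Next choose a random element of $D$ as in Lemma~\ref{l-fam}, conditioned on detecting $S$ by means of a fixed $M$. Every other class is still detected with probability at least $1/2$, since two normal subgroups of prime index either coincide or define independent events. Hence $w_S+\frac12(W-w_S)\leq1$. As $w_S\geq x$, we obtain $\Psi\leq x(2-x)\leq1-a^2$.

\emph{Let $p=2$.} Then $\Psi\leq2xW\leq3cx$. Let $x'=x_{S'}$ be largest among the classes of $\cB_2$ not conjugate to that of $S$, and let $V'=V_{S'}$; if there are none, put $x'=0$ and $V'=V$. The kernels of $D$ on $V$ and $V'$ have index at least $3$, so some $g\in g_0D$ acts nontrivially on both. Lemma~\ref{l-two} gives $a+x+x'\leq1$. The number $s$ of conjugates of $S$ is a power of $2$.

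If $s\leq2$, then the conjugates of the class of $S$ have total weight $W_1\leq c$ by Lemma~\ref{l-fam}. Hence
$$
\tfrac12\Psi\leq(x-x')W_1+x'W\leq c(x+x')\leq c(1-a),
$$
which is (i). If $s\geq4$ and $|V|>2^8$, then $12x\leq1$ by Lemma~\ref{l-odd} and \eqref{e-key}, which gives (ii).

There remains the case where $V$ is the sum of four conjugates of $S$, each of order $4$. We find $g\in g_0D$ and $z\in\E(g)$ with $\rho_V(g,z)\geq\ln4$. Then $a+2x\leq1$, and (i) follows from $\Psi\leq3cx$.

The image $A$ of $D$ in $GL(V)$ is an elementary abelian $3$-group acting nontrivially on each summand. If $C_A(g_0)\ne1$, then some $g\in g_0D$ does not act as a $2$-element, and we take $z=1$. So let $C_A(g_0)=1$ and $g=g_0$. Then $\theta$ permutes $A$, so the image of $z$ in $A$ can be prescribed arbitrarily. If $g$ is intransitive on the summands, let $z$ act nontrivially on summands from two different orbits, and apply Lemma~\ref{l-rho}(b) to the sum over each orbit. If $g$ is transitive and $g^4$ acts trivially, then $A\langle g\rangle$ acts linearly over $\F_4$, and the same lemma applies to any $z$ with nontrivial image.

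Otherwise $g^4$ acts as an involution on each summand and so inverts $A$. As $X^4+1$ is a product of two irreducible quadratics over $\F_3$, a minimal $g$-invariant subgroup $A_0\ne1$ of $A$ has order $9$. The image of $A_0\langle g\rangle$ in $GL(V)$ is then $AGL_1(9)$, with $g$ acting on $\F_9$ as multiplication by an element $\zeta$ of order $8$. Since $g$ permutes the nontrivial characters of $A_0$ regularly, this group has only one $8$-dimensional $\F_2$-module nontrivial on $A_0$. So $V$ is the module of subsets of $\F_9$ of even size.

Let $z$ act as a nontrivial translation. Then $z_i$ is the translation by some $\tau_i\ne0$, and $\tau_i=(\zeta-1)\tau_{i-1}$. The element $gz_i^{-1}$ is an $8$-cycle fixing $\tau_{i-1}$. Hence the kernel of $g-z_i$ on $V$ is spanned by the set $\F_9\setminus\{\tau_{i-1}\}$, and its image consists of the even subsets not containing $\zeta\tau_{i-1}$. Since $\tau_i\ne\zeta\tau_{i-1}$, this image meets the kernel of $g-z_{i+1}$ trivially. Thus $\rho_V(g,z)=7\ln2$.
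\end{proof}

\begin{lemma}\label{l-stab}
There is a chief factor $V$ of order $4$ such that $G/C_G(V)\cong S_3$ and $n_V\ln4\geq1-o(1)$.
\end{lemma}

\begin{proof}
We may assume that $\omega>0.473$. Let $c$ be the largest of the numbers $c_0,c_2,c_3,c_5,\dots$. If $c\leq2/3$, then the sum of their squares is at most $5/9$ by Lemma~\ref{l-sum}, and $\omega\leq5\lambda/9<0.454$. So $c>2/3$. If $c=c_0$, then $\omega\leq\alpha c^2+\lambda(1-c)^2\leq\alpha$. Hence $c=c_p$ for a prime $p$, and in the notation of Lemma~\ref{l-inter}
\begin{equation}\label{e-om}
\omega\leq\alpha_pa^2+\beta_p\Psi+\lambda(1-c)^2,\qquad a\leq c,\quad\Psi\leq c^2.
\end{equation}

In case (ii) of that lemma,
$$
\omega\leq\alpha\min\{c,1-x\}^2+3\beta cx+\lambda(1-c)^2.
$$
The right side is convex in $c$ on each of $[2/3,1-x]$ and $[1-x,1]$. At $c=2/3$ it is less than $0.36$. At $c=1-x$ and $c=1$ it is at most $\alpha(1-x)^2+3\beta x$, because $\lambda<3\beta$. For $0\leq x\leq1/12$ this is less than $0.4726$, a contradiction.

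So (i) holds. Put $y=\max\{a,1-c/2\}$. Then
$$
\omega\leq f(y,c):=\alpha_py^2+2\beta_pc(1-y)+\lambda(1-c)^2,
$$
and $(y,c)$ lies in the triangle with vertices $(\frac23,\frac23)$, $(1,1)$, $(\frac12,1)$. The function $f$ is convex, since $\beta_p^2\leq\alpha_p\lambda$. At the vertices we have
$$
f(\tfrac23,\tfrac23)\leq\tfrac59\lambda,\qquad f(1,1)=\alpha_p,\qquad f(\tfrac12,1)=\tfrac14\alpha_p+\beta_p.
$$
For $p\geq5$ all three values are at most $\alpha$, which is impossible.

Let $p=3$. If $c\leq4/5$, then $(y,c)$ lies in the triangle with vertices $(\frac23,\frac23)$, $(\frac45,\frac45)$, $(\frac35,\frac45)$, at each of which $f<0.454$. If $c\geq4/5$, then \eqref{e-om} and $a^2+\Psi\leq1$ give
$$
\omega\leq\beta+(\alpha-\beta)c^2+\lambda(1-c)^2\leq\alpha.
$$

Therefore $p=2$. Now $f$ attains its maximum $\kappa$ on the triangle only at $(\frac12,1)$. So $(y,c)\to(\frac12,1)$, and then $\Psi\to1$ by \eqref{e-om}. But $\Psi=\sum_{\cB_2}w_S^2\ln4/\ln e_S$. By Lemmas~\ref{l-num} and~\ref{l-fam} the largest weight $w_S$ in $\cB_2$ tends to $1$. The sum of the squares of the other weights then tends to $0$, and so eventually $e_S=4$.

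For $V=V_S$ we thus have $n_V\ln4\geq1-o(1)$. If $|V|>4$, then $3n_V\ln2\leq1$ by Lemma~\ref{l-odd} and \eqref{e-key}, which is eventually false. Hence $|V|=4$. Since $D$ acts nontrivially on $V$, we have $G/C_G(V)\cong S_3$.
\end{proof}

We resume the proof of Theorem~\ref{t-fin}, \emph{returning to the original multiplicities and to all the modules $S$, taken individually}. Let $V$ be given by Lemma~\ref{l-stab}, and let $S_0$ be its restriction to $K_2$. Put $N=C_G(V)$ and $G_0=DN$, so that $|G:G_0|=2$, and set
$$
u_S=n_S\ln|E_S|,\qquad \delta=\ell-n_V\ln4 .
$$
Let $g\in G_0\setminus N$. Then $\E(g)\subseteq N$, so $\rho_V(g,z)=\ln4$ for all $z\in\E(g)$. Lemma~\ref{l-fibre}, applied to the normal subgroup $G$, and Lemma~\ref{l-rho}(b) give
\begin{equation}\label{e-delta}
\sum u_S\leq\delta,
\end{equation}
where the sum is over those $S\ne S_0$, of any characteristic $p$, for which $g\in K_p$ and $g_{p'}\notin C_S$. In particular $\delta\geq0$, and $\delta=o(\ell)$ by Lemma~\ref{l-stab}. We divide the modules $S\ne S_0$ into three kinds.

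The first kind consists of the $S$ of odd characteristic with $C_S\leq G_0$. Let $U$ be the sum of their $u_S$. Take a $2$-element $g\notin G_0$. The elements of order $3$ in $G/N$ are periodic for it, so there is $z\in\E(g)\setminus N$. Apply Lemma~\ref{l-fibre} to $zN$, and Lemma~\ref{l-rho}(b) to $V$ and to the modules of the first kind. The only non-central chief factor above $N$ has order $3$, so $n_V\ln2+U\leq\ell+\ln3$. That is,
$$
U\leq\tfrac12(\ell+\delta)+\ln3.
$$

The second kind consists of the remaining $S$ with $C_SD\ne K_p$. For them $K_p\cap G_0\not\leq C_SD$; otherwise $C_SD=K_p\cap G_0$ would have index $2$ in $K_p$, and $S$ would be of the first kind. So for some $q\ne p$ the Sylow $q$-subgroup of $G_0/D$ is not contained in $C_SD/D$. Take a random set of primes $\pi$ and a uniformly random element of the Hall $\pi$-subgroup of $G_0/D$, and lift it to $g\in G_0\setminus N$. With probability at least $1/8$ we have $g\in K_p\setminus C_SD$, and then $S$ occurs in \eqref{e-delta}. So the sum of $u_S$ over the second kind is at most $8\delta$.

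The third kind consists of the $S\ne S_0$ with $C_SD=K_p$. For each of them choose a maximal normal subgroup of $D$ containing $D\cap C_S$; the quotient does not have order $p$. Choose a random $g\in D\setminus N$ as follows. Its image in $D/D'$ is uniform subject to $g\notin N$. Its image in each non-abelian simple quotient of $D$ has one of two different prime orders, with equal probability. Then each $S$ of the third kind occurs in \eqref{e-delta} with probability at least $1/2$. So the sum of their $u_S$ is at most $2\delta$.

Since $\Omega\leq\sum_Su_S^2/(2\ln|E_S|)$ and $u_{S_0}=\ell-\delta$, these estimates yield
\begin{equation}\label{e-fin}
\begin{aligned}
\Omega&\leq\beta(\ell-\delta)^2+\alpha U^2+O(\delta^2)\\
&\leq\kappa\ell^2-(2\beta-\tfrac12\alpha)\ell\delta+O(\ell+\delta^2).
\end{aligned}
\end{equation}

It remains to improve the bound for $\Lambda$, which we do by showing that $k=O(\delta)$. Let $B/R_*$ be the socle of $G/R_*$, and put $B_1=B\cap N$ and $R_1=R_*\cap N$. As $G/N$ is soluble, $B_1/R_1\cong B/R_*$. The group $G/B$ embeds in $C_2\wr S_k$, whose Sylow $2$-subgroups have order at most $4^k$, and $B/B_1$ embeds in $S_3$. Hence at least $n_V-k$ chief factors isomorphic to $V$ lie below $R_1$.

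Take a $3$-element $h\in G_0\setminus N$ and consider a cycle of $h$, of length $j$, on the simple factors of $B_1/R_1$. These are alternating groups of degree at least $8$, so $h^j$ induces inner automorphisms on them. Multiplying $h$ by a suitable element of $B_1$, we obtain $g$ that acts as the permutation $(12)(45)$ on each factor with $j=1$, and such that $g^j$ centralizes the factors of each cycle with $j\geq3$. In the first case $g$ inverts a subgroup of order $9$. In the second it cyclically permutes $j$ copies of an elementary abelian group of order $16$, which gives $16^{j-1}\geq6^j$ periodic points.

Thus $g$ has at least $6^k$ periodic points in $B_1/R_1$. By Lemma~\ref{l-fibre} at least $4^{n_V-k}$ elements of $\E(g)$ lie over each of them. Hence $k\ln(3/2)\leq\delta$, and $\Lambda=O(\ell+\delta\ln\ell)$ by Proposition~\ref{p-lin}.

Now $2\beta>\alpha/2$ and $\delta+\ln\ell=o(\ell)$. So \eqref{e-fin} and Proposition~\ref{p-quad} give $\ln|D|\leq\kappa\ell^2+O(\ell)$, contrary to the choice of the sequence.
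\end{proof}

\section{Examples}\label{s-ex}

\begin{proof}[Proof of Theorem~\ref{t-ex}]
We may assume that $m\geq9$. Put $n=\lfloor\log_4m\rfloor$ and $d=\lfloor\log_3\sqrt m\rfloor-1$. Define groups $P$ and $Q$ on the sets $\F_4^n\times M_n(\F_4)$ and $\F_3^d\times M_d(\F_3)$ by
\begin{align*}
(v,A)(v',A')&=(v+v',\,A+A'+v^{\mathsf T}\bar v'),\\
(u,B)(u',B')&=(u+u',\,B+B'+u^{\mathsf T}u'),
\end{align*}
where vectors are rows and the bar is the nontrivial automorphism of $\F_4$. The derived subgroup $P'$ consists of the $2^{n^2}$ Hermitian matrices, and $Q'$ of the $3^{d(d-1)/2}$ skew-symmetric matrices.

Let $S_3=\langle\sigma,\tau\rangle$ with $|\sigma|=3$ and $|\tau|=2$, and let $\varepsilon\in\F_4$ have order $3$. Let $\sigma$ centralize $Q$, and set
$$
(v,A)^\sigma=(\varepsilon v,A),\qquad (v,A)^\tau=(\bar v,\bar A),\qquad (u,B)^\tau=(-u,B).
$$
Put $G=(P\times Q)\rtimes S_3$. The subgroups $[P,\sigma]$ and $[Q,\tau]$ lie in $\gamma_\infty(G)$. They cover $P$ and $Q$ modulo central subgroups, and therefore contain $P'$ and $Q'$. Hence
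$$
\ln|\gamma_\infty(G)|\geq n^2\ln2+\tfrac12d(d-1)\ln3\geq\kappa(\ln m)^2-O(\ln m).
$$

We compute the sinks by Lemma~\ref{l-fibre} with $N=P\times Q$. The non-central chief factors below $N$ are $n$ copies of $\F_4$ and $d$ copies of the sign module $\F_3$. If $gN$ has order $1$ or $3$, then $\E(g)\subseteq N$ and $|\E(g)|$ is $1$ or $4^n$, respectively.

If $gN$ has order $2$, its sink in $S_3$ is $\langle\sigma\rangle$. Each sign module has $\rho=\ln3$. Each copy of $\F_4$ has $\rho=0$ over the identity, and $\rho\leq\ln2$ over $\sigma^{\pm1}$ by \eqref{e-conj}. So $|\E(g)|\leq3^d(1+2\cdot2^n)\leq m$. Thus $m(G)\leq m$.
\end{proof}

\section{Compact groups}\label{s-comp}

We use the following result of Khukhro and Shumyatsky.

\begin{theorem}[{\cite[Theorem~1.2]{ks2}}]\label{t-ks}
A compact group all of whose elements have countable Engel sinks is finite-by-(locally nilpotent).
\end{theorem}

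The link with our hypothesis is an instance of Silver's theorem \cite{sil} on the number of classes of a Borel equivalence relation. We include the standard argument for the case needed.

\begin{lemma}\label{l-sil}
If an element $g$ of a metrizable compact group $G$ has an Engel sink of cardinality less than $2^{\aleph_0}$, then it has a countable Engel sink.
\end{lemma}

\begin{proof}
Write $x\sim y$ if $[x,{}_ig]=[y,{}_jg]$ for some $i,j$. This is an equivalence relation, and each class meets every sink. So there are fewer than $2^{\aleph_0}$ classes. It is enough to show that there are countably many, for then the commutators $[x,{}_ig]$, with $x$ in a set of representatives, form a countable sink.

Let $U$ be the union of all open sets meeting only countably many classes. As $G$ has a countable base, $U$ itself meets only countably many classes. Suppose that $K=G\setminus U$ is not empty. Every non-empty relatively open subset of $K$ meets uncountably many classes. So $K$ has no isolated points, and each closed set
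$$
\{(x,y)\in K\times K\mid[x,{}_ig]=[y,{}_jg]\}
$$
has empty interior in $K\times K$. Thus $\sim$ is meagre in $K\times K$. By the Kuratowski--Mycielski theorem \cite[Theorem~19.1]{kec}, for any meagre relation on a non-empty perfect Polish space there is a Cantor set of pairwise unrelated points. This gives $2^{\aleph_0}$ classes, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
(a) Let $\mathcal L$ be the family of closed normal subgroups $L$ for which $G/L$ is metrizable. It is closed under countable intersections, and its intersection is trivial by the Peter--Weyl theorem. The hypothesis passes to quotients. So by Lemma~\ref{l-sil} and Theorem~\ref{t-ks}, each $G/L$ has a finite normal subgroup with locally nilpotent quotient. Let $N_L/L$ be the smallest one; it exists because the intersection of two such subgroups is another.

If $L\leq L'$, then $N_{L'}\leq N_LL'$, whence $|N_{L'}:L'|\leq|N_L:L|$. Since $\mathcal L$ is closed under countable intersections, these indices attain a maximum at some $L_0$. For $L\leq L'\leq L_0$ the natural map is then an isomorphism of $N_L/L$ onto $N_{L'}/L'$. By compactness, $N=\bigcap_{L\leq L_0}N_L$ is a finite normal subgroup with $NL=N_L$ for all such $L$.

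Suppose that a finitely generated abstract subgroup $H$ is not nilpotent modulo $N$, and choose $y_i\in\gamma_i(H)\setminus N$ for every $i$. Some $L\leq L_0$ in $\mathcal L$ avoids the countable set $\bigcup_iy_iN$. Then $H$ is not nilpotent modulo $NL=N_L$, a contradiction. So $G/N$ is locally nilpotent, and $N$ is an Engel sink of every element.

(b) Let $N$ now be the smallest finite normal subgroup with locally nilpotent quotient. For each finitely generated abstract subgroup $H$ we have $\gamma_\infty(H)\leq N$, and $H/\gamma_\infty(H)$ is nilpotent. The directed union of the subgroups $\gamma_\infty(H)$ is normal in $G$ and has locally nilpotent quotient. Hence $N=\gamma_\infty(H)$ for some $H$.

A finitely generated finite-by-nilpotent group is residually finite. So $H$ has a finite quotient $\bar H$ with $\gamma_\infty(\bar H)\cong N$. As $m(\bar H)\leq m$, the required bound follows from Theorem~\ref{t-fin}.
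\end{proof}

\end{document}
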